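\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf E}
\newcommand{\dd}{\mathsf d}
\newcommand{\bd}{\bm\cdot}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title[A short proof of the EGZ theorem for finite groups]{A short proof of the Erd\H{o}s--Ginzburg--Ziv theorem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be the least prime dividing the order of a finite group $G$, and suppose that no subgroup of index $p$ is cyclic. Qu recently proved that among any $|G|+|G|/p-1$ elements of $G$ there are $|G|$ whose product, in a suitable order, is the identity. His proof uses the classification of finite simple groups and calculations in many individual groups. We give a short proof that needs neither. It enlarges a set of products by three elementary operations, and it distinguishes groups only by the index of the commutator subgroup.
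\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite multiplicative group, and let $p$ be the least prime dividing $|G|$. Finite multisets of elements of $G$ are called sequences, and a sequence is product-one if some ordering of it multiplies to $1$. The Gao constant $\E(G)$ is the smallest length that forces a product-one subsequence with exactly $|G|$ terms. The small Davenport constant $\dd(G)$ is the greatest length at which a sequence can avoid all nonempty product-one subsequences.

In 1961, Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed that $\E(C_n)=2n-1$. Olson \cite{Olson76} extended the upper bound $2|G|-1$ to all finite groups in 1976, and Gao \cite{Gao} found the identity $\E(G)=|G|+\dd(G)$ for abelian groups in 1996. In 2010, Gao and Li \cite{GaoLi} reached the bound $7|G|/4-1$ for non-cyclic solvable groups and made the following conjecture.

\begin{conjecture}\label{conj:GL}
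If $G$ is not cyclic, then $\E(G)\le 3|G|/2$.
\end{conjecture}

In 2015, Han \cite{Han} proposed a sharper form and proved it for nilpotent groups.

\begin{conjecture}\label{conj:Han}
If $G$ is not cyclic, then $\E(G)\le |G|+|G|/p+p-2$.
\end{conjecture}

Conjecture~\ref{conj:GL} was verified for odd orders by Gao, Li and Qu \cite{GLQ}, and for orders not divisible by four by Zhao and Wang \cite{ZW}. Qu, Gao and Li \cite{QGL} determined $\E(G)$ when $G$ has a cyclic subgroup of index $p$. In October 2026, Qu \cite{Qu} settled both conjectures by treating all other groups.

\begin{theorem}[Qu]\label{thm:main}
If a finite non-cyclic group $G$ has no cyclic subgroup of index $p$, then
$$\E(G)\le |G|+\frac{|G|}{p}-1.$$
In particular, $\E(G)\le 3|G|/2-1$ for every non-solvable group $G$.
\end{theorem}

The proof in \cite{Qu} reduces the solvable case to five families and the non-solvable case to simple groups. It then applies the classification, followed by matrix and permutation calculations in small simple groups. In this paper we give a direct proof. Its external inputs are the four results in Lemma~\ref{lem:known}, all of which are also used in \cite{Qu}.

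For a non-cyclic group $G$, put
$$k(G)=\begin{cases}|G|/p+p-2,&\text{if $G$ has a cyclic subgroup of index $p$},\\ |G|/p-1,&\text{otherwise}.\end{cases}$$
Almost all of our work goes into the following statement, in which $G'$ is the commutator subgroup.

\begin{theorem}\label{thm:k}
If $G$ is non-cyclic and $|G:G'|\ne2$, then $\E(G)\le |G|+k(G)$.
\end{theorem}

Theorem~\ref{thm:main} follows quickly. Adding Bass's theorem on dihedral groups \cite{Bass}, we also recover \cite[Corollary~1.5]{Qu} without using \cite{QGL}.

\begin{corollary}\label{cor:conj}
Conjectures~\ref{conj:GL} and~\ref{conj:Han} are true. Equality holds in them exactly when $G$ has a cyclic subgroup of index $2$ and of index $p$, respectively.
\end{corollary}

\subsection*{Proof strategy of Theorem~\ref{thm:k}}
We enlarge a set $A$ of products of a common length until it fills $G$, while discarding at most $k(G)$ terms. If the process stops early, then the unused terms lie in one coset. There are three steps.
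\begin{itemize}
\item \emph{Crowded cosets.} In a counterexample, no coset $bK=Kb$ with $1<K<G$ contains too many terms (Proposition~\ref{prop:crowded}).
\item \emph{Groups with $|G:G'|\ge3$.} There are enough terms to fill first a coset of $G'$ and then the group (Proposition~\ref{prop:large}).
\item \emph{Perfect groups.} An inequality of Olson gives two new products at a time. This replaces the classification (Propositions~\ref{prop:low} and~\ref{prop:high}).
\end{itemize}

Several ideas are borrowed. Lemmas~\ref{lem:balanced} and~\ref{lem:periodic} follow \cite[Lemmas~9.1, 9.3 and~9.4]{Qu}, and their method goes back to Olson \cite{Olson76}. Compatible subsequences come from \cite[Section~8]{Qu}. For simple groups, Propositions~\ref{prop:crowded} and~\ref{prop:low} correspond to \cite[Proposition~9.7 and Theorem~9.8]{Qu}. Grynkiewicz \cite[Section~3]{Gr} used the moves (M1) and (M2) below to fill a coset of $G'$, and padding with copies of a frequent term is Gao's idea \cite{Gao}. The new parts are Lemma~\ref{lem:untwist}, the extension of Proposition~\ref{prop:crowded} to all groups, and the arguments of Sections~\ref{sec:large} and~\ref{sec:high}. They replace Sections~3--7 and~11--15 of \cite{Qu}.

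Section~\ref{sec:prelim} contains the preliminaries. Sections~\ref{sec:crowded}--\ref{sec:perfect} carry out the three steps, and Section~\ref{sec:main} proves the main results.

\section{Notation and preliminary results}\label{sec:prelim}

Write $n=|G|$. For a sequence $S$, let $|S|$ be its length, $h(S)$ its greatest multiplicity, and $S_X$ its subsequence of terms in a set $X$. We write $T\mid S$ for a subsequence, $S\bd T$ for a union, $S\bd T^{[-1]}$ for a difference, and $a^{[r]}$ for $r$ copies of $a$. The set $\pi(S)$ consists of the products of all orderings of $S$. The set $\Pi_\ell(S)$ is the union of the sets $\pi(T)$ with $T\mid S$ and $|T|=\ell$; thus $\Pi_0(S)=\{1\}$.

An element $x$ \emph{normalizes} a set $A$ if $xA=Ax$. The \emph{left} and \emph{right stabilizers} of $A$ are $\{x:xA=A\}$ and $\{x:Ax=A\}$. We put $\lambda_A(z)=|Az\setminus A|$, so that
$$|Ax\cup Ay|=|A|+\lambda_A(xy^{-1}).$$
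The subgroup $[a,G]$, generated by the commutators of $a$, is normal, and $a$ is central modulo it.

A \emph{normalized coset} is a coset $bK=Kb$ of a subgroup $K$. Any product of $\ell$ of its elements lies in $b^\ell K$, and both stabilizers of a nonempty subset of $b^\ell K$ lie in $K$. By the pigeonhole principle,
\begin{equation}\label{eq:php}
A\subseteq b^\ell K,\quad B\subseteq b^vK,\quad |A|+|B|>|K|\quad\Longrightarrow\quad AB=b^{\ell+v}K.
\end{equation}
If $1<K<G$, then $(|K|-p)(|G:K|-p)\ge0$, that is,
\begin{equation}\label{eq:sum}
|K|+|G:K|\le n/p+p.
\end{equation}

\subsection{Known results}

\begin{lemma}\label{lem:known}
The following assertions hold.
\begin{itemize}
\item[(i)] \textup{(Gao \cite{Gao})} If $G$ is abelian, then $\E(G)=|G|+\dd(G)$.
\item[(ii)] \textup{(Qu, Li and Teeuwsen \cite{QLT})} If $G$ is non-cyclic, then $\dd(G)\le k(G)$. Equality holds if $G$ has a cyclic subgroup of index $p$.
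\item[(iii)] \textup{(Feit and Thompson \cite{FT})} Groups of odd order are solvable.
\item[(iv)] \textup{(Olson \cite{Olson75})} Let $Y=Y^{-1}$ generate a finite group $K$, with $1\notin Y$, and let $\varnothing\ne A\subsetneq K$. Then some $z\in Y$ satisfies
$$\lambda_A(z)\ge\min\left\{\frac{|A|+1}{2},\ \frac{|K|-|A|+1}{2},\ \frac{|Y|+2}{4}\right\}.$$
\end{itemize}
\end{lemma}

We use (iv) only in the following form.

\begin{lemma}\label{lem:two}
Let $A\subseteq bK$ with $2\le|A|\le|K|-2$, and let $L$ be a subgroup normalizing $A$. Let $X$ be a set whose $L$-conjugates generate $K$. Suppose that $K$ is perfect, or that $K$ is non-cyclic, $|K|>4$ and $K\le L$. Then $\lambda_A(z)\ge2$ for some $z\in X$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the nonidentity $L$-conjugates of the elements of $X\cup X^{-1}$. If $|Y|\le2$, then $K$ is cyclic or $Y$ consists of two involutions. Hence $K$ is solvable. If also $K\le L$, then two such involutions commute, because each acts on $Y$ by conjugation. Both hypotheses therefore give $|Y|\ge3$. Apply Lemma~\ref{lem:known}(iv) to $b^{-1}A$, and note that $\lambda_A$ is unchanged by inversion and by $L$-conjugation.
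\end{proof}

\subsection{Balanced sequences}

A sequence $W$ of length $2v$ is \emph{balanced} if $h(W)\le v$. It is \emph{deficient} if it is balanced and $|\Pi_v(W)|\le v$.

\begin{lemma}\label{lem:balanced}
The following assertions hold.
\begin{itemize}
\item[(i)] If $h(T)\le r$, $0\le v\le r$ and $|T|\ge r+v$, then $T$ has a balanced subsequence of length $2v$.
\item[(ii)] Let $W$ be deficient of length $2v$, and let $x$ be a most frequent value in $W$. For each other value $y$ in $W$, put $W_y=W\bd(x\bd y)^{[-1]}$. Suppose that no $W_y$ is deficient. Then $W$ lies in a normalized coset $xD$ with $|D|=v\ge2$, and $\Pi_{v-1}(W_y)=x^{v-1}D$ for every $y$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), reduce every multiplicity to at most $v$. If two values are affected, then at least $2v$ terms remain. Otherwise, at most $r-v$ terms are lost.

For (ii), clearly $v\ge2$, and each $W_y$ is balanced. Put $B=\Pi_v(W)$ and $B_y=\Pi_{v-1}(W_y)$, so that $|B_y|\ge v\ge|B|$. The four sets $xB_y$, $B_yx$, $yB_y$ and $B_yy$ lie in $B$. Hence they all equal $B$, and $|B|=v$. It follows that $x$ normalizes $B$, and so it normalizes the right stabilizer $D$ of $B$. Also $Bx^{-1}=By^{-1}$, so $y\in xD$. Thus $B\subseteq x^vD$, and $BD=B$ forces $B=x^vD$.
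\end{proof}

\subsection{A very frequent term}

In an abelian group, one may translate a frequent term $a$ to the identity. In general this introduces conjugations by powers of $a$. The next lemma bounds the number of copies of $a$ needed to carry them out.

\begin{lemma}\label{lem:untwist}
Let $r\ge1$, and suppose that $(x_1a^{-1})\cdots(x_ra^{-1})=1$. Put $T=x_1\bd\ldots\bd x_r$.
\begin{itemize}
\item[(i)] If $r+|[a,G]|-1\le n$, then $a^{[n-r]}\bd T$ is product-one.
\item[(ii)] There is a nonempty $V\mid T$ with $|V|\le n$ such that $a^{[n-|V|]}\bd V$ is product-one.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_i=(x_1a^{-1})\cdots(x_ia^{-1})$. We construct sets $A$ of products of a common length $\ell$. Say that $A$ is at stage $i$ if it contains $a^sy_ia^{\ell-s}$ for some integer $s$. The set $\{x_1\}$ is at stage $1$.

Given a set at stage $i$, replace $A$ by $aA\cup Aa$ for as long as this enlarges it. The stage is retained, and at the end $a$ normalizes $A$. Hence $a^\ell y_i\in A$. Then $Ax_{i+1}$ contains $a^\ell y_{i+1}a$, so it is at stage $i+1$. Continuing in this way, we reach a set that contains $a^\ell y_r=a^\ell$.

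Every set in this construction lies in one coset of $[a,G]$, and every copy of $a$ enlarges the set. So at most $|[a,G]|-1$ copies are used. Appending $n-\ell$ further copies proves (i).

For (ii), use $Aa\cup Ax_{i+1}$ in place of $Ax_{i+1}$. If $Aa=Ax_{i+1}$, then $A$ is already at stage $i+1$, and we leave it unchanged. Now every increase of $\ell$ enlarges $A$, so $\ell\le|A|\le n$. Every product contains the term $x_1$, and we again append $n-\ell$ copies of $a$.
\end{proof}

\begin{corollary}\label{cor:frequent}
Let $|S|=n+k$ with $k\ge\dd(G)$, and let $a$ occur exactly $h$ times in $S$. If $h\ge k+|[a,G]|-1$ or $h\ge n-1$, then $1\in\Pi_n(S)$.
\end{corollary}

\begin{proof}
We may assume that $h<n$. Multiply the $n+k-h$ other terms by $a^{-1}$ on the right, and remove product-one subsequences until at most $k$ terms remain. The removed terms satisfy the hypothesis of Lemma~\ref{lem:untwist}, with $n-h\le r\le n+k-h$. Part (i) of that lemma applies in the first case, and part (ii) in the second.
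\end{proof}

\section{Product growth and crowded cosets}\label{sec:crowded}

Throughout Sections~\ref{sec:crowded}--\ref{sec:perfect}, the group $G$ is non-abelian, $k=k(G)$, and $S$ is a sequence with
$$|S|=n+k\qquad\text{and}\qquad 1\notin\Pi_n(S).$$
Put
$$h=h(S)\qquad\text{and}\qquad\rho=\max\{h,\ n/p+p-2\}.$$
A normalized coset $bK$ with $1<K<G$ is \emph{crowded} if it contains at least $\rho+|K|-1$ terms of $S$. The aim of this section is to show that there is no such coset.

\subsection{States and moves}

A \emph{state} in a sequence $Z\mid S$ consists of a subsequence $U\mid Z$, an integer $\ell$, and a nonempty set $A\subseteq\Pi_\ell(U)$. Its \emph{waste} is $w=|U|-\ell$, and the terms of $Z\bd U^{[-1]}$ are \emph{unused}. If $Z$ is not specified, then $Z=S$. Given unused terms $x$ and $y$, we may replace $A$ by
$$\text{(M1)}\quad xA\cup Ax,\qquad\text{(M2)}\quad Axy\cup Ayx,\qquad\text{(M3)}\quad Ax\cup Ay,$$
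or by a mirror image of one of these sets. Move (M1) adds one term to $U$, and the other moves add two. Only (M3) increases the waste, and it does so by one. We may also multiply $A$ by $\Pi_v(W)$ for an unused sequence $W$ of length $2v$. This increases both $\ell$ and $w$ by $v$.

When $w\le k$, at least $n-\ell$ terms of $S$ lie outside $U$. Consequently,
\begin{equation}\label{eq:full}
\text{no state has $A=G$, $\ell\le n$ and $w\le k$.}
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $bK$ be a normalized coset, and let $Z\mid S_{bK}$ have length $\rho+|K|-1$. Suppose that no proper subgroup of $K$ has a crowded coset. Consider a state in $Z$ in which $|A|\ge|U|$ and $A$ has a nontrivial left or right stabilizer. Then a succession of moves leads to a state with $A=b^\ell K$ and $|U|\le|K|$.
\end{lemma}

\begin{proof}
Make moves that preserve the two stated properties until none is available, and suppose that $A\ne b^\ell K$. If $Q$ is either stabilizer of $A$, then $|U|\le|A|\le|K|-|Q|$. Hence at least $\rho+|Q|-1$ terms are unused. By symmetry, assume that the left stabilizer is nontrivial. Then more than $\rho$ terms are unused, so two of them, $x$ and $y$, have different values.

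Moves (M2) and (M3) preserve invariance on the left, so they add at least two elements if they add any. Therefore $Au=Au'$ and $Auu'=Au'u$ for all unused terms $u,u'$. In particular, $z=xy^{-1}\ne1$ lies in the right stabilizer $D$ of $A$. For every unused term $u$,
$$Aux=Axu=Ayu=Auy.$$
So $z$ stabilizes both $uA$ and $Au$ on the right, and (M1) would be available unless $uA=Au$. Thus the unused terms normalize $D$, and they all lie in $Dx=xD$. Since $1<D<K$, this is a crowded coset, a contradiction.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $bK$ be a crowded coset with $|K|$ minimal, and let $Z\mid S_{bK}$ have length $\rho+|K|-1$. There is a state in $Z$ with $A=b^\ell K$ and $\ell,w\le|K|-1$. If $K$ is non-cyclic and $|K|>2p$, then we may also require $w\le|K|-p$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} Some $W\mid Z$ of length $2v<2|K|$ is deficient.

Take $W$ shortest, and apply Lemma~\ref{lem:balanced}(ii). We have $1<D<K$, so $xD$ is not crowded, and $Z$ has a term $u\notin xD$. The set $Dx^{v-1}x\cup Dx^{v-1}u$ has $2v$ elements and is invariant under $D$ on the left. It gives a state with $U=W_y\bd x\bd u$, $|U|=2v$ and $w=v$. No move wastes more than half of its terms. Hence Lemma~\ref{lem:periodic} yields the whole coset with $|U|\le|K|$ and $1\le w\le|K|/2$, which suffices.

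\case{Case 2.} There is no such $W$.

Since $|K|\le\rho$, we have $\rho<|Z|<2\rho$. Choose distinct values $x,y$ in $Z$, with $x$ most frequent, and start from $U=x\bd y$ and $A=\{x,y\}$. Every value now has at most $\rho-1$ unused copies, and
\begin{equation}\label{eq:half}
|A|\ge|U|\ge2w.
\end{equation}

If $K$ is non-cyclic and $|K|>2p$, then we first enlarge $A$, preserving \eqref{eq:half}, until $|A|\ge2p$. To see that this is possible, let $|A|<2p$. Move (M1) is available unless the group $L$ generated by the unused terms normalizes $A$. In that case, let $D\le K\cap L$ be generated by the $L$-conjugates of the quotients $u'u^{-1}$ of unused terms. The unused terms lie in one normalized coset of $D$. If $D<K$, then counting them gives
$$\rho+|K|-2p\le\rho+|D|-2\le\rho+|K|/p-2,$$
also when $D=1$. This contradicts $|K|>2p$. Hence $D=K$, and by Lemma~\ref{lem:two} some move (M3) adds at least two elements.

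Finally, put $v=|K|-|A|$. At least $\rho-1+v$ terms are unused, so they contain a balanced sequence $W$ of length $2v$. It is not deficient, so $A\,\Pi_v(W)$ is a whole coset by \eqref{eq:php}. The resulting state has $\ell\le|A|-1+v=|K|-1$ and $w\le|A|/2+v=|K|-|A|/2$.
\end{proof}

\subsection{Compatible subsequences}

\begin{proposition}\label{prop:crowded}
There is no crowded coset.
\end{proposition}

\begin{proof}
Otherwise, take $bK$, $Z$ and a state as in Lemma~\ref{lem:seed}, and put $q=|G:K|$. Call a sequence $V$ \emph{compatible} if $\pi(V)$ meets $b^{|V|}K$. A union of compatible sequences is compatible. Since $A=b^\ell K$ and $b^n=1$, no $n-\ell$ terms outside $U$ can form a compatible sequence.

Associate with a word $x_1\cdots x_i$ the coset $[x_1\cdots x_i]=x_1\cdots x_ib^{-i}K$. If two initial segments of a word have the same coset, then the letters between them are compatible. Hence any $q$ terms contain a nonempty compatible subsequence.

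Call the unused terms of $Z$ \emph{fillers}. Each filler is compatible. By \eqref{eq:sum}, their number $f$ satisfies
$$f=|Z|-\ell-w\ge\rho-|K|+1\ge q-1.$$
Let $V$ be a longest compatible subsequence of $S\bd Z^{[-1]}$ with $|V|\le n-\ell$. The fillers cannot complete $V$ to length $n-\ell$, so $s=n-\ell-f-|V|$ is positive. The sequence $F=S\bd(Z\bd V)^{[-1]}$ has length $k-w+s$. As $f\ge q-1$, any compatible subsequence of $F$ of length at most $q$ could be added to $V$. Therefore $|F|\le q-1$, the sequence $F$ has no nonempty compatible subsequence, and
\begin{equation}\label{eq:waste}
w\ge k+2-q.
\end{equation}

If $k=n/p+p-2$, then \eqref{eq:waste} contradicts $w\le|K|-1$ and \eqref{eq:sum}. So $k=n/p-1$, and $G$ has no cyclic subgroup of index $p$. In particular, $n/p\ge p^2$, and $n\ne8$ because $G$ is non-abelian.

If $q=p$, then $K$ is non-cyclic and $|K|>2p$, so $w\le|K|-p=k+1-q$. If both $|K|$ and $q$ exceed $p$, then one of them is at least $p^2$. This gives $(|K|-p)(q-p)\ge p^2-p$, which is equivalent to $|K|-1\le k+1-q$. Both conclusions contradict \eqref{eq:waste}. We are left with
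$$|K|=p,\qquad q=k+1\ge p^2,\qquad\text{and}\qquad |F|\ge q-p+s.$$
Since $f\ge p^2-1$, some value occurs at least $p-1$ times among the fillers. Take it as the representative $b$. Conjugation by $b$ permutes the left cosets of $K$, and each nontrivial cycle has length at least $p$.

\case{Case 1.} This permutation is nontrivial.

Write $F=x_1\bd\ldots\bd x_r$. The $r+1>q-p$ cosets $[x_1\cdots x_i]$, for $0\le i\le r$, are distinct, so one of them is moved. Take the first such $i$. Then the $i+p$ words
$$x_1\cdots x_{i'}\quad(0\le i'<i)\qquad\text{and}\qquad b^tx_1\cdots x_i\quad(0\le t<p)$$
have distinct cosets. The $r-i+1$ cosets
$$(x_{i+j}\cdots x_{i+1})^{-1}b^jK\qquad(0\le j\le r-i)$$
are also distinct, because $F$ has no nonempty compatible subsequence. The two lists have $r+p+1\ge q+s+1$ entries in total. They therefore share at least $s+1$ cosets, and one of these has $j\ge s$.

For this $j$, the word $x_{i+j}\cdots x_{i+1}$ followed by the matching word of the first list is compatible. It uses at least $s$ terms of $F$ and at most $p-1$ fillers. Together with $V$, it has length at most
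$$n+k-|Z|+p-1=n+k-\rho\le n-(p-1)\le n-\ell.$$
The remaining fillers complete it to length $n-\ell$, a contradiction.

\case{Case 2.} The permutation is trivial, and $b$ is not central.

Then $[b,G]=K$. Thus $K$ is normal, and it is central because $p-1$ is coprime to $n$. Let $z$ generate $K$. The terms $xb^{-1}$, for $x$ in $F$, together with $z^{[p-1]}$ form a sequence of length at least $q>\dd(G)$. It has a nonempty product-one subsequence, which must involve terms of $F$. Since $b$ is central modulo $K$, these terms of $F$ are compatible, a contradiction.

\case{Case 3.} The element $b$ is central.

Multiplying all terms by $b^{-1}$ does not change $\Pi_n(S)$, so assume that $b=1$. We list disjoint product-one subsequences of $S$. Begin with $p-1$ identity terms of $Z$, taken singly. Continue in $Z$, which lies in $K$, with subsequences of length at most $p$ until at most $p-1$ terms of $Z$ remain. The total length is now at least $\rho\ge k$. Then continue in $S$ with subsequences of length at most $k+1$ until at most $k$ terms remain.

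Each length in the list exceeds the sum of its predecessors by at most one, and the total is at least $n$. Hence some of the lengths add up to $n$, a contradiction.
\end{proof}

\section{Groups whose commutator subgroup has index at least three}\label{sec:large}

\begin{proposition}\label{prop:large}
We have $|G:G'|\le2$.
\end{proposition}

\begin{proof}
Put $g=|G'|$, and suppose that $m=|G:G'|\ge3$. Let $a$ be a most frequent value in $S$. Call $S$ \emph{heavy} if $h>n/p+p-2$. In that case, Corollary~\ref{cor:frequent} and \eqref{eq:sum} show that $a$ is not central and that
$$g+m-2<h=\rho\le k+g-2.$$
If $S$ is not heavy, then $\rho\le k+p-1$.

For a state, let $e$ be the number of terms of $U$, not counting the copies of $a$ when $S$ is heavy. In the heavy case, a copy of $a$ will remain unused as long as $A\ne G$. Suppose that all unused terms lie in a normalized coset of a subgroup $K$ with $1<K<G$. This coset then contains at least $n+k-e$ terms of $S$, so Proposition~\ref{prop:crowded} gives
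\begin{equation}\label{eq:count}
n-|K|\le e+\rho-k-2.
\end{equation}

\case{Step 1.} We fill a coset of $G'$.

Start from the empty sequence $U$ and $A=\{1\}$. Apply (M1) and (M2) for as long as one of them enlarges $A$. Prefer (M1), and in the heavy case prefer next a move (M2) that involves $a$. The set $A$ stays in one coset of $G'$, so $|U|\le2|A|-2\le2g-2$. We prove two statements together by induction:
\begin{itemize}
\item[(a)] if $S$ is heavy, then $U$ has at most $|A|-1$ copies of $a$ and at most $|A|-1$ other terms;
\item[(b)] the unused terms generate $G$.
\end{itemize}

Given (a), we have $e+\rho-k\le2g+p-3$ whether or not $S$ is heavy. If (b) failed, then \eqref{eq:count} would give $n-2g-|K|\le p-5$ for some proper subgroup $K$. For odd $p$, the left side is at least $n(1-3/p)\ge p-3$. For $p=2$ it is nonnegative: either $m\ge4$, or $m=3$ and $G$ has no subgroup of index two. So (a) implies (b).

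Only a move (M2) that does not involve $a$ could destroy (a). When such a move is made, (b) and our preferences show that $A$ is normalized by $G$. Its stabilizer is then a normal subgroup containing the commutator of $a$ with every unused term. This subgroup is nontrivial, because $a$ is not central. The move therefore adds at least two elements, and (a) is preserved.

When the process stops, the stabilizer of $A$ is normal and contains the commutators of a generating set. Hence $A$ is a coset of $G'$.

If $p$ is odd, then the second move is of type (M1). Indeed, a group of odd order cannot normalize a set $\{xy,yx\}$ of two distinct conjugates. Thus $|U|\le2g-3$ for odd $p$. Writing $p^*=\max\{p,3\}$, we obtain in every case
\begin{equation}\label{eq:e}
e+\rho-k\le2g+p^*-4.
\end{equation}

\case{Step 2.} We fill $G$.

Apply (M3) for as long as it enlarges $A$, always with $y=a$ in the heavy case. Each move adds a coset of $G'$. So in the heavy case, at most $g+m-3<h$ copies of $a$ have been used while $A\ne G$. If we reach $A=G$, then $\ell\le2g+m-3\le n$ and $w\le m-1\le k$, contrary to \eqref{eq:full}.

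Otherwise, the unused terms end up in one coset of the stabilizer $K$ of $A$, and $G'\le K<G$. Write $n-|K|=gu$. Then $u\ge m(1-1/p)$, so $u\ge\max\{2,p-1\}$. Since $|A|\le gu$, this step has taken at most $u-1$ moves, and each has increased $e$ by at most two. By \eqref{eq:count} and \eqref{eq:e}, we have $gu\le2g+p^*-6+2(u-1)$, that is,
$$(g-2)(u-2)\le p^*-4.$$
For $p\le3$, the right side is negative. For $p\ge5$, the left side is at least $(p-2)(p-3)>p-4$. Both cases are impossible.
\end{proof}

\section{Perfect groups}\label{sec:perfect}

In this section $G=G'$, and so $p=2$ by Lemma~\ref{lem:known}(iii). Every proper subgroup has index at least five, since $S_4$ is solvable. Hence $k=n/2-1$ and $\rho=\max\{h,k+1\}$.

\subsection{The bounded-height case}

\begin{proposition}\label{prop:low}
We have $h>k$.
\end{proposition}

\begin{proof}
Suppose that $h\le k$. Then $|S|=\rho+n-1$. By Proposition~\ref{prop:crowded}, any $n-1$ terms of $S$ generate $G$.

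\case{Case 1.} The sequence $S$ has a deficient subsequence.

Take a shortest one, $W$, of length $2v$, and apply Lemma~\ref{lem:balanced}(ii). Then $1<D<G$, and $W$ generates $P=\langle x\rangle D$.

Some two terms $u,u'$ of $S$ satisfy $uu'u^{-1}u'^{-1}\notin D$. Otherwise every term would normalize $P$, and $G/P$ would be abelian. Then $P=G$, and $G/D$ would be a nontrivial cyclic group.

The terms $u,u'$ do not both lie in $xD$, so we can choose $y$ such that both are available outside $W_y$. With $B=Dx^{v-1}$, the set $Buu'\cup Bu'u$ has $2v$ elements and is invariant under $D$ on the left. It gives a state with $|U|=2v$ and $w=v-1$. Lemma~\ref{lem:periodic}, with $K=G$ and $Z=S$, leads to $A=G$ with $|U|\le n$ and $w<|U|/2$. This contradicts \eqref{eq:full}.

\case{Case 2.} The sequence $S$ has no deficient subsequence.

Start from $A=\{xy,yx\}$, where $x$ and $y$ are noncommuting terms. We enlarge $A$ without waste, keeping $|A|\ge|U|$, until $|A|>n/2$. While $|A|\le n/2$, at least $n-1$ terms are unused, and they generate $G$. If (M1) cannot enlarge $A$, then $G$ normalizes $A$. The conjugates of the commutators of the unused terms generate $G'=G$. By Lemma~\ref{lem:two}, some move (M2) then adds at least two elements.

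Now put $v=n-|A|\le k$. At least $k+v$ terms are unused, so they contain a balanced sequence $W$ of length $2v$. By \eqref{eq:php}, we have $A\,\Pi_v(W)=G$. This state has $\ell\le n$ and $w=v\le k$, contrary to \eqref{eq:full}.
\end{proof}

\subsection{The high-multiplicity case}\label{sec:high}

We now have $\rho=h\ge k+1$. Write $S=a^{[h]}\bd R$ and $j=n-h$, so that $|R|=k+j$. By Corollary~\ref{cor:frequent}, the element $a$ is not central and $2\le j\le k+1$. By Proposition~\ref{prop:crowded},
\begin{equation}\label{eq:cap}
|R_{aK}|\le|K|-2\quad\text{for every normalized coset $aK$ with $1<K<G$.}
\end{equation}
Let $c$ be the maximum of $|R_H|$ over the proper subgroups $H$ containing $a$. Then $c\le n/5-2$, and $a$ together with any $c+1$ terms of $R$ generates $G$. Moreover,
\begin{equation}\label{eq:pairs}
\bigl|\Pi_v(a^{[v]}\bd V)\bigr|\ge v+1\quad\text{whenever $V\mid R$ and $v=|V|<n$.}
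\end{equation}
Indeed, Lemma~\ref{lem:balanced}(ii), with $x=a$, would place a shortest counterexample $V$ in a normalized coset $aD$ with $|D|=v\ge2$. This is excluded by \eqref{eq:cap}.

For a state, let $\alpha$ be the number of unused copies of $a$, let $\beta$ be the number of unused terms of $R$, and put $\delta=n-|A|$. Write $x^+=\max\{x,0\}$. In the next lemma, $t$ bounds the number of moves still needed before \eqref{eq:pairs} can finish the construction.

\begin{lemma}\label{lem:loop}
There is no state with $|A|\ge\max\{\ell,2\}$ for which some integer $t\ge0$ satisfies
\begin{itemize}
\item[(i)] $(\delta-\alpha)^++(\delta-\beta)^+\le t$;
\item[(ii)] $\delta+w-k\le t$;
\item[(iii)] $t=0$ or $t\le\min\{\alpha,\ \beta-c,\ k-w\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take such a state with $t$ minimal. Suppose first that $\delta\le\min\{\alpha,\beta,k-w\}$. Multiply $A$ by $\Pi_\delta(a^{[\delta]}\bd V)$, where $V$ consists of $\delta$ unused terms of $R$. By \eqref{eq:pairs} and \eqref{eq:php}, the result is $G$, contrary to \eqref{eq:full}. This covers the cases $t=0$ and $\delta\le1$. Hence $t\ge1$ and $\delta\ge2$, and the unused terms generate $G$ by (iii).

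Designate the unused terms of $R$ if $\delta>\alpha$, and designate $a$ otherwise. Let $L$ be the group generated by the designated terms. If one of them does not normalize $A$, then apply (M1) with it.

Otherwise $L$ normalizes $A$. Let $X$ be the set of elements $xa^{-1}$, where $x$ is an unused term of $R$. Since $\langle L,X\rangle=G$, the $L$-conjugates of $X$ generate a normal subgroup. The quotient by it is generated by the image of $a$, and so it is trivial. By Lemma~\ref{lem:two}, some move $Ax\cup Aa$ adds at least two elements, and we apply it.

In either event, $\ell$ increases by one and $\delta+w$ decreases. Each of $\alpha$, $\beta$ and $k-w$ decreases by at most one. Neither $\delta-\alpha$ nor $\delta-\beta$ increases. If $\delta>\alpha$, then $\delta-\alpha$ decreases, and otherwise $\delta-\beta$ decreases. The new state therefore satisfies the hypotheses with $t-1$, a contradiction.
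\end{proof}

\begin{proposition}\label{prop:high}
The group $G$ cannot be perfect.
\end{proposition}

\begin{proof}
We exhibit a state forbidden by Lemma~\ref{lem:loop}.

\case{Case 1.} We have $j>c$.

Since $|R|>c$ and $a$ is not central, some term $x$ of $R$ does not commute with $a$. Take $U=a\bd x$, $A=\{ax,xa\}$ and $t=k$. Then $w=0$ and $\delta=2k$, while
$$\delta-\alpha=j-1,\qquad\delta-\beta=k+1-j,\qquad\alpha\ge k,\qquad\text{and}\qquad\beta-c\ge k.$$
Thus (i)--(iii) hold.

\case{Case 2.} We have $2\le j\le c$.

Choose a proper subgroup $H$ containing $a$ with $|R_H|=c$, and reserve $a^{[c]}\bd R_H$. From the other terms we construct a set $B$ of products that meets at least five right cosets of $H$.

Start with $B=\{1\}$. If $HB\ne G$ and the available terms generate $G$, then one of them, $u$, satisfies $HBu\ne HB$. Replace $B$ by $aB\cup Bu$, which meets more cosets because $a\in H$. If $u=a$, then this uses one term. Otherwise, it uses $a$ and $u$ and wastes one term. At most four steps are needed. The available terms generate $G$ before each step, since $h\ge c+4$ and $|R|-c-3>c$.

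Put $A=\Pi_c(a^{[c]}\bd R_H)\,B$. By \eqref{eq:pairs}, we have $|A|\ge5(c+1)$. This state has $\ell\le c+4$. It uses at most $c+4$ copies of $a$ and exactly $w\le c+4$ terms of $R$. Take $t=(n/2-4c)^+$. Then
$$\delta+w-k\le n/2-4c,\qquad\delta-\beta=\delta+w-k-j\le t,\qquad\text{and}\qquad\delta-\alpha\le j-4c-1<0.$$
This proves (i) and (ii). Finally,
$$\alpha\ge n/2-c-4,\qquad\beta-c\ge n/2-2c-4,\qquad\text{and}\qquad k-w\ge n/2-c-5.$$
All three bounds are at least $n/2-4c$, because $c\ge2$. This proves (iii).
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For abelian groups, use Lemma~\ref{lem:known}(i) and (ii). A non-abelian counterexample would have $|G:G'|=2$ by Propositions~\ref{prop:large} and~\ref{prop:high}.
\end{proof}

One group needs separate treatment when $|G:G'|=2$. The following bound also appears in \cite[Lemma~3.11]{ZW}.

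\begin{lemma}\label{lem:18}
If $G=N\rtimes C_2$, where $N=C_3^2$ and $C_2$ acts by inversion, then $\E(G)\le26$.
\end{lemma}

\begin{proof}
Consider $26$ terms, and write $N$ additively. Since $\E(N)=13$, any $25$ terms in $N$ contain two disjoint zero-sum subsequences of length nine. So assume that two terms lie outside $N$, and let $v_0\in N$ be their product. The other terms contain eleven disjoint pairs with products $v_1,\ldots,v_{11}\in N$. Placing a pair between the first two terms changes the sign of its product. It therefore suffices to find nine of the $v_i$ with sum zero, or nine including $v_0$ with a vanishing signed sum.

If $v_1,\ldots,v_{11}$ lie on one line through $0$, then $\E(C_3)=5$ provides three disjoint zero-sum triples. We may thus assume that this fails, and also that at least four of the twelve $v_i$ are nonzero.

Suppose that a line $\Lambda$ through $0$ contains two nonzero $v_i$. The signed sums of these two fill $\Lambda$. We can choose nine of the $v_i$, including these two and $v_0$, so that the number outside $\Lambda$ is not one. A suitable signed sum then vanishes modulo $\Lambda$, and it can be adjusted to zero.

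Otherwise, exactly four $v_i$ are nonzero, and they lie on different lines. Any three of them have a vanishing signed sum. Choose three of them and six zeros, including $v_0$ among the nine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:k}, we may assume that $N=G'$ has index two. Then $p=2$, and $N$ is non-cyclic by hypothesis. Moreover, $N$ has no subgroup of index two. Otherwise, the quotient of $G$ by the subgroup generated by the squares in $N$ would be a $2$-group of order at least four. Then $G$ would have an abelian quotient of order four.

Theorem~\ref{thm:k} therefore applies to $N$. If $|N|$ is even, then $k(N)=|N|/2-1$. If $|N|$ is odd with least prime divisor $q$, then $|N|\ge q^2$, and
$$k(N)\le|N|/q+q-2\le|N|/2-1$$
unless $|N|=9$. Hence $\E(N)\le\lfloor3|N|/2\rfloor-1$ when $|N|\ne9$. Any $3|N|-1$ terms of $G$ contain $\lfloor3|N|/2\rfloor-1$ disjoint pairs with products in $N$. Some $|N|$ of these products multiply to $1$ in a suitable order, as required.

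If $|N|=9$, then $N\cong C_3^2$. Since $G'=N$, the elements outside $N$ act on it by inversion, and Lemma~\ref{lem:18} applies.

Finally, a non-solvable group has $p=2$ by Lemma~\ref{lem:known}(iii), and it has no cyclic subgroup of index two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
If $G$ has no cyclic subgroup of index $p$, then Theorem~\ref{thm:main} gives strict inequality in Conjecture~\ref{conj:Han}. Suppose that it has one. Adjoining $n-1$ identities to a longest sequence without nonempty product-one subsequences gives $\E(G)\ge n+\dd(G)=n+k(G)$.

The reverse inequality is Theorem~\ref{thm:k} unless $|G:G'|=2$. In that case, $G'$ is the cyclic subgroup of index two. As in the preceding proof, it has odd order and is inverted by the elements outside it. So $G$ is dihedral, and $\E(G)=3n/2$ by Bass's theorem \cite{Bass}.

It remains to compare the two bounds. They coincide for $p=2$. For odd $p$, the inequality $n\ge p^2$ gives $n/p+p-2<n/2$.
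\end{proof}

\begin{thebibliography}{99}
\bibitem{Bass} J. Bass, \emph{Improving the Erd\H{o}s--Ginzburg--Ziv theorem for some non-abelian groups}, J. Number Theory 126 (2007), 217--236.
\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel 10F (1961), 41--43.
\bibitem{FT} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963), 775--1029.
\bibitem{Gao} W. Gao, \emph{A combinatorial problem on finite abelian groups}, J. Number Theory 58 (1996), 100--103.
\bibitem{GaoLi} W. Gao and Y. Li, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite solvable groups}, J. Pure Appl. Algebra 214 (2010), 898--909.
\bibitem{GLQ} W. Gao, Y. Li and Y. Qu, \emph{On the invariant $\E(G)$ for groups of odd order}, Acta Arith. (2021); arXiv:2107.06198.
\bibitem{Gr} D. J. Grynkiewicz, \emph{The large Davenport constant II: general upper bounds}, J. Pure Appl. Algebra 217 (2013); arXiv:1211.2614.
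\bibitem{Han} D. Han, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite nilpotent groups}, Arch. Math. 104 (2015), 325--332.
\bibitem{Olson75} J. E. Olson, \emph{Sums of sets of group elements}, Acta Arith. 28 (1975), 147--156.
\bibitem{Olson76} J. E. Olson, \emph{On a combinatorial problem of Erd\H{o}s, Ginzburg, and Ziv}, J. Number Theory 8 (1976), 52--57.
\bibitem{Qu} Y. Qu, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite groups}, arXiv:2610.26122 (2026).
\bibitem{QGL} Y. Qu, W. Gao and Y. Li, paper of 2026 on groups with a cyclic subgroup of smallest prime index, as quoted in \cite[Lemma~2.2(ii)]{Qu}.
\bibitem{QLT} Y. Qu, Y. Li and D. Teeuwsen, paper of 2025 on the small Davenport constant, as quoted in \cite[Lemma~2.1(ii) and (iii)]{Qu}.
\bibitem{ZW} Y. Zhao and G. Wang, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem constant of finite groups}, arXiv:2603.21052 (2026).
\end{thebibliography}

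\end{document}
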